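\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\widehat{\mathbb C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Intersections of spectral disks:\\ a short proof without case distinctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Badea, Beckermann and Crouzeix showed that the intersection of two spectral
disks of the Riemann sphere is a complete $(2+2/\sqrt3)$-spectral set. We give
a short proof, with the constant $3$, from Cauchy's formula and the positivity
of the Poisson kernel. The relative position of the disks plays no role, and
the same argument gives the constant $n+1$ for $n$ disks.
\end{abstract}

\section{Introduction and main results}

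Throughout, $A\in\mathcal L(H)$ is a bounded operator on a nonzero complex
Hilbert space, and $M_m$ is the algebra of $m\times m$ matrices with the
operator norm. For an $M_m$-valued function $F=(f_{ik})$ on a subset $X$ of the
Riemann sphere $\Sph$, we write $\|F\|_X=\sup_{z\in X}\|F(z)\|$. If $F$ is
holomorphic near the spectrum $\sigma(A)$, the Riesz functional calculus
defines $F(A)=(f_{ik}(A))$ on $\C^m\otimes H$, and $F\mapsto F(A)$ is
multiplicative.

\subsection{Spectral sets and spectral disks}
A closed set $X\subset\Sph$ containing $\sigma(A)$ is a \emph{complete
$K$-spectral set} for $A$ if
\[
 \|F(A)\|\le K\,\|F\|_X
\]
for all $m$ and all rational $M_m$-valued functions $F$ without poles in $X$.
It is \emph{$K$-spectral} if this holds for $m=1$, and \emph{spectral}, in the
sense of von Neumann \cite{vN}, if it is $1$-spectral. A \emph{closed disk of
the Riemann sphere} is the image of the closed unit disk under a M\"obius
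transformation.\footnote{In \cite{BBC07} the point $\infty$ is left out and
$F$ is required to be bounded on $X\cap\C$. For a disk, or an intersection of
two disks, this gives the same functions: $X$ is connected and contains
$\sigma(A)$, so $\infty$ is not an isolated point of $X$.}

\subsection{The intersection of two disks as a $K$-spectral set}
Shields \cite{Sh} asked whether the annulus $\{R^{-1}\le|z|\le R\}$ is
$K$-spectral, with $K$ independent of $R$, whenever $\|A\|\le R$ and
$\|A^{-1}\|\le R$. Badea, Beckermann and Crouzeix \cite{BBC07} answered this by
proving that any intersection of two spectral disks is a complete
$(2+2/\sqrt3)$-spectral set. They distinguish six configurations, rely on
\cite{CD,BC} for sectors, strips and lenses, and handle the annulus by
estimating an explicit operator integral.

Crouzeix and Greenbaum \cite{CG19} obtained the constant $1+\sqrt2$, stated for
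scalar functions. They reduce the problem either to an annulus or to a convex
domain, where the theorem of Crouzeix and Palencia \cite{CP} on the numerical
range applies. In each case the Cauchy transform of $\bar f$ has to be extended
to the boundary and estimated there, using the shape of the domain.

The optimal constant is now known to be $2$. The lower bound is due to Tsikalas
\cite{Ts22}, and the scalar upper bound to Jin \cite{Jin} and, for the annulus,
also to Lorist and Schwenninger \cite{LS}; see also \cite{CG26}. Putinar and
Tsikalas \cite{PT} proved the complete bound $2$ by extending the method of
\cite{OAI}. They establish a general theorem on reproducing kernels and
accretive maps of the Hilbert--Schmidt class, and then construct suitable
kernels for the annulus, the strip and the sector.

\subsection{Statement of the results}
The purpose of this note is to give a simpler proof of the theorem of
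\cite{BBC07}; we do not recover the optimal constant $2$. Since it costs
nothing, we allow any number of disks.

\begin{theorem}\label{main}
Let $X_1,\dots,X_n$ be closed disks of the Riemann sphere, each spectral for
$A$. Then $X=X_1\cap\dots\cap X_n$ is a complete $(n+1)$-spectral set for $A$.
In particular, for two disks the constant is $3<2+2/\sqrt3$.
\end{theorem}

For $n\ge2$ this also improves the constant $n+n(n-1)/\sqrt3$ of \cite{BBC09}.
Other estimates for domains with several circular holes, including scalar
bounds linear in $n$, can be found in \cite{GW,CG26,Ts26}. The two remaining
results of \cite{BBC07} follow in a stronger form.

\begin{corollary}\label{dil}
In Theorem~\ref{main}, suppose that $\infty\notin X$. Then there are an
invertible $L\in\mathcal L(H)$ with $\|L\|\,\|L^{-1}\|\le n+1$, and a normal
operator $N$ on a Hilbert space containing $H$ with
$\sigma(N)\subset\partial X$, such that $L^{-1}f(A)L$ is the compression of
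$f(N)$ to $H$ for every rational $f$ without poles in $X$.
\end{corollary}

\begin{theorem}\label{ann}
For $R>1$, let $K(R)$, respectively $K_{cb}(R)$, be the least $K$ for which
$\{R^{-1}\le|z|\le R\}$ is a $K$-spectral, respectively complete $K$-spectral,
set for all invertible $A$ with $\|A^{\pm1}\|\le R$. Then
$2\le K(R)\le K_{cb}(R)\le3$.
\end{theorem}

For every $R$, the lower bound stated in \cite{BBC07} is less than $2$ and the
$R$-dependent upper bound is greater than $3$.

Three ingredients of our proof are borrowed. Completing the Cauchy kernel to a
Poisson kernel on each circle comes from \cite{BBC07,BBC09}. Estimating
$F(A)+G(A)^*$ for an auxiliary holomorphic function $G$ is the idea of
\cite{CP}, carried over to nonconvex domains in \cite{CG19}. The passage from
that estimate to $\|F(A)\|$, through the product $FGF$, is due to Ransford and
Schwenninger \cite{RS}.

What we add is that \emph{$G$ needs no estimate of its own}. A point $z$ of the
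intersection is itself an operator for which the disks are spectral. The
inequality $\|F(A)+G(A)^*\|\le n$ therefore also holds with $z$ in place of
$A$, and gives $\|G(z)\|\le n+1$, which is enough. (For the annulus, a
preliminary bound $3$ of this kind is computed from the boundary kernel in
\cite[\S5]{CG19}.) This removes the step that depended on the shape of the
domain, and with it the classification of configurations and all use of the
numerical range. A monotonicity argument then makes it unnecessary to know
anything about the boundary values of $G$.

In \S2 we deduce Theorem~\ref{ann} from Theorem~\ref{main}. The proof of
Theorem~\ref{main} consists of the lemma in \S3 and the argument that opens
\S4.

\section{Proof of Theorem \ref{ann} from Theorem \ref{main}}

The disks $\{|z|\le R\}$ and $\{|z|\ge R^{-1}\}$ are spectral for $A$ by von
Neumann's inequality, so $K_{cb}(R)\le3$.

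For the lower bound we use a cyclic version of the weighted shifts of
\cite{Ts22}. Let $(e_i)$ be an orthonormal basis of $\C^{2k}$, indexed modulo
$2k$. Put $Ae_i=Re_{i+1}$ for $0\le i<k$ and $Ae_i=R^{-1}e_{i+1}$ for
$k\le i<2k$. Then $\|A^{\pm1}\|=R$ and $A^ke_0=A^{-k}e_0=R^ke_k$. The function
$z^k+z^{-k}$ gives $K(R)\ge 2R^k/(R^k+R^{-k})$, which tends to $2$ as
$k\to\infty$. \qed

\section{A decomposition lemma for intersections of disks}

Let $\varphi_j$ be a M\"obius transformation of $X_j$ onto the closed unit
disk. As $X_j$ is spectral for $A$, we have $\|\varphi_j(A)\|\le1$. For $t>1$,
the set
\[
 \Omega_t=\{z\in\Sph:\ |\varphi_j(z)|<t\ \text{ for } j=1,\dots,n\}
\]
is an open neighborhood of $X$, hence of $\sigma(A)$.

\begin{lemma}\label{dec}
Let $1<s<t$, with $s\ne|\varphi_j(\infty)|$ for all $j$, and let
$F:\Omega_t\to M_m$ be holomorphic with $\|F\|_{\Omega_t}\le1$. Then there is a
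holomorphic $G:\Omega_s\to M_m$ such that
\[
 \|F(A)+G(A)^*\|\le n\qquad\text{and}\qquad\|G\|_{\Omega_s}\le n+1 .
\]
\end{lemma}

\begin{proof}
The circle $C_j=\{|\varphi_j|=s\}$ lies in $\C$. Parametrize it by
$\varphi_j(\zeta)=se^{i\theta}$ and put, for $\zeta\in C_j$ and $z\in\Omega_s$,
\[
 d\mu_j(\zeta)=\frac{d\theta}{2\pi}
   =\frac{\varphi_j'(\zeta)\,d\zeta}{2\pi i\,\varphi_j(\zeta)},
 \qquad
 h_j(\zeta,z)=\frac{\varphi_j(\zeta)}{\varphi_j(\zeta)-\varphi_j(z)}-\frac12 .
\]
The positively oriented boundary of $\Omega_s$ consists of finitely many arcs
of these circles, traversed with $\theta$ increasing. Split it into
nonoverlapping, possibly empty, parts $\Gamma_j\subset C_j$.

Every M\"obius transformation $\varphi(z)=(az+b)/(cz+d)$ satisfies
\[
 \frac{\varphi'(\zeta)}{\varphi(\zeta)-\varphi(z)}
 =\frac1{\zeta-z}-\frac c{c\zeta+d}.
\]
Thus $h_j(\zeta,z)\,d\mu_j(\zeta)$ differs from the Cauchy kernel
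$\frac1{2\pi i}\frac{d\zeta}{\zeta-z}$ by a term independent of $z$. The Cauchy
integral of $F$ over $\partial\Omega_s$ is $F(z)$, or $F(z)-F(\infty)$ if
$\infty\in\Omega_s$. So there is a constant matrix $Q$ for which the first of
the following formulas holds on $\Omega_s$, and we define $G$ by the second:
\begin{align*}
 F(z)&=\sum_j\int_{\Gamma_j}F(\zeta)\,h_j(\zeta,z)\,d\mu_j(\zeta)+Q,\\
 G(z)&=\sum_j\int_{\Gamma_j}F(\zeta)^*\,h_j(\zeta,z)\,d\mu_j(\zeta)-Q^*.
\end{align*}
The function $G$ is holomorphic. By Fubini's theorem we may substitute $A$ for
$z$ under the integrals, and we obtain
\begin{equation}\label{rep}
 F(A)+G(A)^*=\sum_{j=1}^n\int_{\Gamma_j}F(\zeta)\otimes P_j(\zeta)\,d\mu_j(\zeta),
\end{equation}
where $P_j(\zeta)=h_j(\zeta,A)+h_j(\zeta,A)^*$. This is the Poisson kernel:
with $W=s^{-1}e^{-i\theta}\varphi_j(A)$, we have $\|W\|<1$ and
\begin{align*}
 P_j&=(I-W)^{-1}+(I-W^*)^{-1}-I\\
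    &=(I-W^*)^{-1}(I-W^*W)(I-W)^{-1}\ \ge\ 0 .
\end{align*}
Expanding the first line in geometric series gives
$\int_{C_j}P_j\,d\mu_j=I$. Hence, by the Cauchy--Schwarz inequality, for
$x,y\in\C^m\otimes H$,
\[
 \int_{\Gamma_j}|\langle(F\otimes P_j)x,y\rangle|\,d\mu_j
 \le\int_{C_j}\|(I\otimes P_j^{1/2})x\|\,\|(I\otimes P_j^{1/2})y\|\,d\mu_j
 \le\|x\|\,\|y\| .
\]
Each term of the sum in \eqref{rep} thus has norm at most $1$, and
$\|F(A)+G(A)^*\|\le n$.

The same computation applies with a point $z\in\Omega_s$ in place of $A$,
because $|\varphi_j(z)|<s$. It gives $\|F(z)+G(z)^*\|\le n$, and therefore
$\|G(z)\|\le n+1$.
\end{proof}

\section{The complete bound in an intersection of disks}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $m$, and for $t>1$ set
\[
 \kappa(t)=\sup\{\|F(A)\|:\ F:\Omega_t\to M_m\text{ holomorphic},\
 \|F\|_{\Omega_t}\le1\}.
\]
The Riesz formula, on a fixed contour around $\sigma(A)$ in $\Omega_t$, shows
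that $\kappa(t)$ is finite. Clearly $\kappa\ge1$, and $\kappa$ is
nonincreasing.

Take $s,t,F,G$ as in Lemma~\ref{dec} and put $T=F(A)$. Then
\[
 TT^*T=T\,\big(F(A)+G(A)^*\big)^*\,T-(FGF)(A).
\]
The left side has norm $\|T\|^3$, and $\|FGF\|_{\Omega_s}\le n+1$. Taking
norms, and then the supremum over $F$, we get
\[
 \kappa(t)^3\le n\,\kappa(t)^2+(n+1)\,\kappa(s).
\]
If $\kappa$ is continuous at $t$, letting $s\uparrow t$ gives
$\kappa(t)^2\le n\,\kappa(t)+n+1$, that is, $\kappa(t)\le n+1$. A monotone
function has at most countably many discontinuities, so this holds for values
of $t$ arbitrarily close to $1$.

Finally, let $F$ be rational without poles in $X$. As $t\downarrow1$, the
compact sets $\overline{\Omega_t}$ decrease to $X$. Hence $F$ is holomorphic on
$\Omega_t$ for $t$ close to $1$, and $\|F\|_{\Omega_t}\to\|F\|_X$. It follows
that $\|F(A)\|\le(n+1)\|F\|_X$.
\end{proof}

\begin{rem}
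The maximum principle improves the constant. In Lemma~\ref{dec} we have
$G^*=u_1+\dots+u_n-F$, where $u_j$ is the Poisson integral of
$F\mathbf 1_{\Gamma_j}$ in the disk $\{|\varphi_j|<s\}$. Each $u_j$ is bounded
by $1$, and $u_j-F$ tends to $0$ at the interior points of the arcs of
$\Gamma_j$. So $\limsup\|G\|\le n-1$ at all but finitely many points of
$\partial\Omega_s$. Since $G$ is bounded, Lindel\"of's maximum principle allows
these exceptions and gives $\|G\|_{\Omega_s}\le n-1$. The proof above then
yields the complete bound $\frac12\big(n+\sqrt{n^2+4n-4}\,\big)$. This is von
Neumann's constant $1$ for $n=1$, and the constant $1+\sqrt2$ of \cite{CG19}
for $n=2$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{dil}]
We argue as in \cite{BBC07}. By Paulsen's theorem \cite[Theorem~9.1]{Pa}, a
unital homomorphism from an operator algebra to $\mathcal L(H)$ with completely
bounded norm at most $K$ becomes completely contractive after conjugation by
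some $L$ with $\|L\|\,\|L^{-1}\|\le K$. Apply this to $f\mapsto f(A)$ with
$K=n+1$. Then $X$ is a complete $1$-spectral set for $L^{-1}AL$. By Arveson's
theorem \cite[Corollary~7.8]{Pa}, this is equivalent to the existence of $N$.
\end{proof}

\begin{rem}
No constant smaller than $n$ is possible in Theorem~\ref{main}. Let
$a_1,\dots,a_n$ be the $n$th roots of unity, let $0<\varepsilon<1$, and take
\[
 \varphi_j(z)=\frac{\varepsilon a_j^2}{a_j-z},\qquad
 A=\frac{1-\varepsilon}{\varepsilon}\,E,\qquad
 E=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
Then $\varphi_j(A)=\varepsilon a_jI+(1-\varepsilon)E$ is a contraction, so
$X_j=\{|z-a_j|\ge\varepsilon\}$ is spectral for $A$. The function
$f=\sum_j\varphi_j$ satisfies $\|f(A)\|\ge n(1-\varepsilon)$. On the other hand
$\|f\|_X\le1+O(\varepsilon)$ as $\varepsilon\to0$, since a point can be close
to at most one $a_j$.
\end{rem}

\end{document}
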